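\documentclass[11pt,oneside]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fa}{\mathfrak{a}}
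\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\ari}{\mathrm{ar}}
\newcommand{\ws}{\mathrm{ws}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Ax--Schanuel with integral power series]{Ax--Schanuel with integral power series for variations of mixed Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
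We prove the Ax--Schanuel inequality for mixed period maps with polynomial equations replaced by formal power series with integer, or more generally $\omega(p)$-integral, coefficients. It holds at every point for unipotent variations. It holds at very general points if the graded pieces come from an abelian scheme, or from a projective family with absolutely simple monodromy factors. The condition on denominators is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we show that, for a large class of variations of mixed Hodge structures, the Ax--Schanuel inequality needs only one property of algebraic equations: their Taylor coefficients have small denominators.

Fix a smooth connected quasi-projective complex variety $S$ and an admissible, graded-polarized, integral variation of mixed Hodge structures $(\V_\Z,W_\bullet,\cF^\bullet)$ on $S$. Write $[\Phi]\colon S^\an\to\Gamma\backslash\cM$ for its period map, and $\cM^\vee$ for the algebraic variety of flags in which the classifying space $\cM$ is open. Put
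\[
\Delta=S^\an\times_{\Gamma\backslash\cM}\cM\ \subseteq\ S\times\cM^\vee,
\]
with projections $p_S$ and $p_\cM$. Gao--Klingler \cite[Thm.~1.1]{GK} and Chiu \cite{Chiu1} proved that every irreducible complex analytic subset $\sZ$ of $\Delta$ satisfies
\begin{equation}\label{EqAS}
\dim\sZ^\Zar-\dim\sZ\ \ge\ \dim p_\cM(\sZ)^\ws ,
\end{equation}
where $(\cdot)^\ws$ denotes the smallest weak Mumford--Tate domain containing a given set. We enlarge the class of equations that define $\sZ^\Zar$ to the following one, adapted from Lam--Litt \cite{LL}.

\begin{defn}\label{DefnIntegral}
Let $k\subseteq\C$ be a finitely generated field, written as the fraction field of a smooth $\Z$-algebra $R$. A \emph{prime of $k$} is a minimal prime ideal $\fp$ over $pR$, for some prime number $p$. A series $\sum a_\alpha y^\alpha\in\C[[y_1,\dots,y_m]]$ is \emph{$\omega(p)$-integral} if its coefficients lie in such a field and, for every $C>0$, all but finitely many $\fp$ satisfy
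\[
a_\alpha\in R_\fp\qquad\text{whenever }|\alpha|\le Cp .
\]
\end{defn}

Every element of $\Z[[y_1,\dots,y_m]]$, convergent or not, is $\omega(p)$-integral. So is every algebraic power series over $\C$, by Eisenstein's theorem. At a point of a smooth variety the notion does not depend on the choice of algebraic coordinates. For $z\in\sZ$ we define the \emph{arithmetic closure} $\sZ^\ari_z$ to be the formal subscheme of $S\times\cM^\vee$ at $z$ cut out by all $\omega(p)$-integral series that vanish on $\sZ$. It is contained in $\sZ^\Zar$ and can have smaller dimension.

Let $X$ be the Zariski closure of $p_S(\sZ)$. We say that a local system is \emph{generated by} $\bH$ if it is a subquotient of a direct sum of tensor products of copies of $\bH$ and $\bH^\vee$. \emph{Very general} means outside a countable union of proper analytic subsets.

\begin{thm}\label{ThmMain}
Let $\sZ$ be an irreducible complex analytic subset of $\Delta$ and let $z\in\sZ$. Then
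\begin{equation}\label{EqMain}
\dim\sZ^\ari_z-\dim\sZ\ \ge\ \dim p_\cM(\sZ)^\ws
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(i)] The period map of $\Gr^W\V$ is constant on $\sZ$, and $z$ is arbitrary.
\item[(ii)] The local system $\Gr^W\V_\Q$ is generated by $R^1f_*\Q$ for an abelian scheme $f$ over $S$, and $z$ is very general in $\sZ$.
\item[(iii)] The local system $\Gr^W\V_\Q$ is generated by $R^nf_*\Q$ for a smooth projective family $f$ over $S$, the $\Q$-simple factors of the connected algebraic monodromy group of $R^nf_*\Q$ over $X^\sm$ are absolutely simple, and $z$ is very general in $\sZ$.
\end{enumerate}
In \textup{(iii)}, the condition on the monodromy can be dropped if the Hodge conjecture holds for the powers of the fibers of $f$.
\end{thm}

\noindent
No hypothesis is made on the extensions between the graded pieces. The proof gives the same inequality for the full period matrix (Theorem~\ref{ThmFrames}), and an explicit sufficient condition on $z$ (Remark~\ref{RmkExplicit}).

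Case (i) includes semi-abelian varieties and unipotent Albanese maps. For the exponential function it says the following. If $f_1,\dots,f_n\in t\C\{t\}$ are linearly independent over $\Q$, then the series $F\in\Z[[x_1,\dots,x_n,y_1,\dots,y_n]]$ with
\[
F(f_1,\dots,f_n,e^{f_1}-1,\dots,e^{f_n}-1)=0
\]
generate an ideal of height at most $n-1$ in $\C[[x,y]]$. Case (ii) includes the $j$-function, the universal abelian varieties and the normal function of the Ceresa cycle. Case (iii) includes families of any weight whose monodromy over $X$ is symplectic, or orthogonal in at least five variables.

The theorem also adds a non-negative term to the right hand side of \eqref{EqAS} itself.

\begin{cor}\label{CorExtra}
Under the hypotheses of Theorem~\ref{ThmMain}, for $\varphi=p_S$ and for $\varphi=p_\cM$,
\[
\dim\sZ^\Zar-\dim\sZ\ \ge\ \dim p_\cM(\sZ)^\ws+\bigl(\dim\varphi(\sZ)^\Zar-\dim\varphi(\sZ)^\ari\bigr).
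\]
Here $\varphi(\sZ)^\ari$ is the arithmetic closure at $\varphi(z)$ of the image of the germ $(\sZ,z)$.
\end{cor}

For example, let $f_1,\dots,f_n\in t\Z[[t]]$ be convergent and algebraically independent. The corollary shows that the $2n$ functions $f_i$, $\log(1+f_i)$ are algebraically independent, while \eqref{EqAS} gives transcendence degree at least $n+1$. If instead equality holds in \eqref{EqAS}, the corollary shows that $p_S(\sZ)$ is algebraic as soon as its germ at $p_S(z)$ is defined by $\omega(p)$-integral equations. This is the behavior that \cite{LL} predicts for leaves of algebraic foliations.

\medskip
Theorem~\ref{ThmMain} becomes false if ``for every $C$'' in Definition~\ref{DefnIntegral} is replaced by any fixed value of $C$ (Remark~\ref{RmkSharp}). One would like to have \eqref{EqMain} for every admissible variation and every point, and we do not prove this. Even at very general points, such a statement would imply Grothendieck's $p$-curvature conjecture for all polarized integral variations of Hodge structures (Remark~\ref{RmkGrothendieck}), which to our knowledge is open.

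\medskip
Inequalities of the form \eqref{EqAS} go back to Ax \cite{Ax} for the exponential function. They were obtained for the $j$-function in \cite{PT}, for Shimura varieties in \cite{MPT} and for pure variations in \cite{BT1}, before the mixed case was settled in \cite{GK,Chiu1}. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} then found a differential proof, valid for flat principal bundles with sparse Galois group. It was used for the versions with derivatives \cite{Chiu2}, with full period matrices \cite{BT2} and in families \cite{BU}. In all these results the equations are algebraic.

Denominators of solutions of differential equations are the subject of the conjectures of Grothendieck--Katz, Andr\'e--Christol and Lam--Litt; see \cite{LL}. The results closest to ours on this side are those of Katz \cite{Katz72,Katz82} and Andr\'e \cite{Andre04} on the Lie algebra generated by the $p$-curvatures of a geometric connection, and those of \cite{LL} on flat sections through cycle classes and on families of elliptic curves. They concern a connection on an algebraic base. We need to control its restriction to an arbitrary formal germ with small denominators.

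\medskip
The proof is organized as follows. In \S\ref{SecSeries} we show that $\omega(p)$-integral series satisfy Weierstrass division, so that an arithmetic closure has a dimension theory and contains many $\omega(p)$-integral arcs. In \S\ref{SecReduction} we define the $p$-curvature of a connection along such an arc.

In \S\ref{SecPreparation} we lift $\sZ$ to the frame bundle. Following \cite{Ax,BCFN}, we attach to its arithmetic closure a Lie subalgebra $\fh$ of the monodromy Lie algebra $\fn$, and reduce the theorem to the equality $\fh=\fn$. For the Zariski closure this equality is proved by analytic continuation along loops. A formal germ has no loops, and we use the $p$-curvatures in their place, in three steps.

In \S\ref{SecBigness} we show that $\fh$ surjects onto $\fn/[\fn,\fn]$, for every variation and every point. This uses the Cartier operator and the algebraicity theorems of Chudnovsky, Andr\'e and Bost. In \S\ref{SecNormality} we show that, if $\fh\ne\fn$, the $p$-curvature along an arc lies in an \emph{ideal} of $\fn$ which dies in a simple quotient. The idea is to differentiate the \emph{coefficients} of the arc. This keeps denominators small, and at a general point it recovers the whole monodromy group. In \S\ref{SecNonvanishing} we show that the $p$-curvature survives in every simple quotient. This step rests on Katz's formula, and it is the only one that needs a geometric origin.

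\section{Integral power series and arithmetic closures}\label{SecSeries}

\subsection{Primes}
Let $k=\Frac R$ be as in Definition~\ref{DefnIntegral}. Each $R_\fp$ is a discrete valuation ring with uniformizer $p$. We write $\kappa(\fp)$ for its residue field, and \emph{almost all} means all but finitely many. Two choices of $R$ have a common localization, so they give the same primes up to finitely many. For an extension $k\subseteq k'$ of finitely generated fields, generic flatness shows that almost every prime of $k'$ lies over a prime of $k$, and that almost every prime of $k$ arises in this way. Hence $k$ may always be enlarged.

\subsection{The ring of $\omega(p)$-integral series}
Let $\cA_m\subseteq\C[[y_1,\dots,y_m]]$ be the set of $\omega(p)$-integral series. For $m=1$ we call the variable $t$.

\begin{lemma}\label{LemmaWeierstrass}
$\cA_m$ is a local $\C$-algebra containing the polynomials. It is stable under partial derivatives, under substitution of $\omega(p)$-integral series without constant term, and under Weierstrass division.
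\end{lemma}

\begin{proof}
It suffices to check the following for each operation: a coefficient of degree $n$ of the result is a polynomial, over a fixed finitely generated ring, in coefficients of degree $O(n+1)$ of the data. This is clear for sums, products, inverses of units, derivatives and substitutions.

Consider a division $f=qg+r$, where $g(0,\dots,0,y_m)$ has order $d$ and $\deg_{y_m}r<d$. Give $y_m$ the weight $1$ and the other variables the weight $d+1$. Then $g=uy_m^d+(\text{terms of weight}>d)$ with $u\in\C^*$. The part of weight $w$ of the equation is
\[
uy_m^d\,q_{w-d}+r_w=f_w-\sum_{j<w-d}q_jg_{w-j}.
\]
By induction, the coefficients of $q_{w-d}$ and $r_w$ are polynomials over $\Z[1/u]$ in the coefficients of $f$ and $g$ of weight at most $w$. So those of degree $n$ involve only coefficients of degree at most $(d+1)n+d$.
\end{proof}

The usual consequences of Weierstrass division follow exactly as for convergent series. The ring $\cA_m$ is Noetherian and Henselian, with completion $\C[[y]]$. If $I$ is a prime ideal and $e=\dim\cA_m/I$, then after a linear change of coordinates the map $\cA_e\to\cA_m/I$ is finite and injective.

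Let $Y$ be a smooth variety of dimension $m$ and $y\in Y$. \'Etale coordinates at $y$ identify $\cA_m$ with a subring $\cA_{Y,y}$ of $\widehat\cO_{Y,y}$. This subring contains $\cO_{Y,y}$ because it is Henselian. By substitution it is independent of the coordinates and functorial in $(Y,y)$.

\subsection{Arithmetic closures}\label{SubsecClosures}
Let $Z$ be an irreducible analytic germ in $Y$ at $y$. The completion $\widehat\cO_Z$ of its local ring is a domain. Let $I$ be the kernel of $\cA_{Y,y}\to\widehat\cO_Z$, and put
\[
A=\cA_{Y,y}/I,\qquad K=\Frac A,\qquad \Omega_K=\Bigl(\bigoplus_{i=1}^mK\,dy_i\Bigr)\Big/\langle df: f\in I\rangle .
\]
The arithmetic closure $Z^\ari$ is the formal spectrum of the completion of $A$, so $\dim Z^\ari=\dim A$. It does not change if $Y$ is embedded in a larger smooth variety. The field $K$ contains $\C(Z^\Zar)$, and there is a derivation $d\colon K\to\Omega_K$.

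\begin{lemma}\label{LemmaJacobian}
If $\cA_e\to A$ is finite and injective, then $dy_1,\dots,dy_e$ is a basis of $\Omega_K$. In particular $\dim_K\Omega_K=\dim Z^\ari$.
\end{lemma}

\begin{proof}
Differentiating the minimal polynomials of $y_{e+1},\dots,y_m$ over $\Frac\cA_e$ shows that $dy_1,\dots,dy_e$ span. The partial derivatives of $\cA_e$ extend to derivations $D_1,\dots,D_e$ of $K$, and $D_i(A)\subseteq b^{-1}A$ for some non-zero $b\in A$. The map $f\mapsto D_if-\sum_j(\partial f/\partial y_j)D_iy_j$ is a derivation $\cA_m\to b^{-1}A$ which kills the polynomials. It is zero by Krull's intersection theorem. Hence the $D_i$ define linear forms on $\Omega_K$, dual to $dy_1,\dots,dy_e$.
\end{proof}

The same argument applies to $\C[[y]]$ and $\widehat K=\Frac\widehat\cO_Z$. It gives a space $\Omega_{\widehat K}$ of dimension $\dim Z$ and a surjection $\Omega_K\otimes_K\widehat K\to\Omega_{\widehat K}$. The kernel of $d\colon\widehat K\to\Omega_{\widehat K}$ is $\C$, since $\widehat K$ is finite over the fraction field of a power series ring. An algebraic form is zero in $\Omega_{\widehat K}$ exactly when it vanishes on a dense open subset of $Z$.

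\begin{lemma}\label{LemmaComparison}
For a morphism $\varphi\colon Y\to Y'$ of smooth varieties,
\[
\dim Z^\ari-\dim\varphi(Z)^\ari\ \le\ \dim Z^\Zar-\dim\varphi(Z)^\Zar .
\]
\end{lemma}

\begin{proof}
Let $K'\subseteq K$ be the fraction field of the image of $\cA_{Y',\varphi(y)}$. The space $\Omega_K$ is spanned by differentials of elements of $\C(Z^\Zar)$. So it is spanned by the image of $\Omega_{K'}$ and the differentials of a transcendence basis of $\C(Z^\Zar)$ over $\C(\varphi(Z)^\Zar)$. Now apply Lemma~\ref{LemmaJacobian} to $K$ and $K'$.
\end{proof}

\subsection{Arcs}
An \emph{arc in $Z^\ari$} is a local $\C$-algebra homomorphism $c^*\colon A\to\cA_1$. It is given by substitution, so it pulls back differential forms.

\begin{lemma}\label{LemmaArcs}
Assume $\dim Z>0$, and let finitely many elements of $K$ and of $\Omega_K$ be given. There is an arc $c$ in $Z^\ari$ along which they are all defined, and such that each of them pulls back to zero only if it is zero.
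\end{lemma}

\begin{proof}
Choose $\cA_e\subseteq A$ finite. After clearing denominators, each non-zero form is $\sum_{i\le e}b_i\,dy_i$ with $b_i\in A$ not all zero. Choose positive integers $w_i$ such that $\sum w_ib_iy_i\neq0$ for each of these forms. Let $a\in A$ be the product of these sums, of all denominators, and of the numerators of the non-zero given functions. As $A$ is a domain finite over $\cA_e$, the element $a$ divides a non-zero $a_0\in\cA_e$.

For general $v\in\C^e$, the substitution $y_i\mapsto v_it^{w_i}$ defines a map $\cA_e\to\cA_1$ that does not kill $a_0$. It extends to a map from $A$ to the integral closure of $\cA_1$ in a finite extension of $\Frac\cA_1$. Since $\cA_1$ is a Henselian discrete valuation ring with residue field $\C$, this integral closure is $\cA_1[t^{1/n}]$ for some $n$. Replacing $t$ by $t^n$ gives an arc with $c^*a\ne0$. Finally,
\[
c^*\Bigl(\sum b_i\,dy_i\Bigr)=n\,c^*\Bigl(\sum w_ib_iy_i\Bigr)\frac{dt}t\neq0 .\qedhere
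\]
\end{proof}

An identity in $\Omega_K$ already holds after inverting one element of $A$. So we may also require that finitely many such identities remain valid after pull-back by $c$.

\section{Reduction along an arc}\label{SecReduction}

Throughout the paper, $k$ is a finitely generated field, taken large enough that the finitely many varieties, bundles, maps and arcs under discussion are defined over it. We spread these objects out over $R$ and discard finitely many primes when needed.

\subsection{The ring of reductions}
Let $\cK=\cA_1[1/t]\cap k((t))$. This is a field. Consider the ring of families $(f_\fp)\in\prod_\fp\kappa(\fp)((t))$ such that $\ord_t(f_\fp)/p$ is bounded below. Call a family \emph{negligible} if $\ord_t(f_\fp)/p\to+\infty$. The negligible families form an ideal, and we let $\bB$ be the quotient.

For $f\in\cK$, let $f_\fp$ be the reduction of the truncation of $f$ just before its first coefficient outside $R_\fp$. By Definition~\ref{DefnIntegral}, the map $f\mapsto(f_\fp)$ is a ring homomorphism $\cK\to\bB$. It commutes with $\partial_t$. A derivation $\delta$ of $k$ preserves $R_\fp$ and $pR_\fp$ for almost all $\fp$. Hence $\delta$ acts coefficientwise on both $\cK$ and $\bB$, compatibly with $\cK\to\bB$.

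An \emph{arc} in a smooth variety $Y$ is a $\C$-morphism $c\colon\Spec\cA_1\to Y$. Choose \'etale coordinates $y_i$ at its center, and let
\[
c_\fp\colon\Spec\kappa(\fp)[[t]]\longrightarrow Y_\fp
\]
be the arc in the reduction of $Y$ with coordinates $(c^*y_i)_\fp$. The Taylor series of a function regular at the center has all its coefficients in $R_\fp$ for almost all $\fp$. It follows that if $\alpha$ is a rational function or form defined at the generic point of $c$, then $(c_\fp^*\alpha)_\fp$ has poles of bounded order and represents the image of $c^*\alpha$ in $\bB$ or in $\bB\,dt$.

\subsection{The $p$-curvature}
Consider an operator $\partial_t-a$, where $a$ is a square matrix over $\cK$. Choose a representative $(a_\fp)$ of $a$ with poles of bounded order. The operator $(\partial_t-a_\fp)^p$ is linear over $\kappa(\fp)((t))$. We call
\[
\Psi=\bigl((\partial_t-a_\fp)^p\bigr)_\fp
\]
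the \emph{$p$-curvature} of $\partial_t-a$. Part (b) below is the analogue of an observation of Katz \cite{Katz82}.

\begin{lemma}\label{LemmaPCurvature}
\begin{enumerate}
\item[(a)] $\Psi$ is a well-defined matrix over $\bB$. Its formation commutes with changes of basis over $\cK$, and with submodules, quotients, direct sums, duals and tensor products.
\item[(b)] Let $G$ be a linear algebraic group over $k$ with Lie algebra $\fg$, and assume $a\in\fg\otimes\cK$. Then $\Psi\in\fg\otimes\bB$. For every representation $\rho$ of $G$, the $p$-curvature of $\partial_t-d\rho(a)$ is $d\rho(\Psi)$.
\item[(c)] Let $\delta$ be a derivation of $k$, and $b$ a matrix over $\cK$ such that $\delta-b$ commutes with $\partial_t-a$. Then $\delta\Psi=[b,\Psi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\ge1$ bound the pole orders of the $a_\fp$. The operator $D=\partial_t-a_\fp$ lowers orders by at most $\beta$. So $D^p$ has order at least $-\beta p$, and changing $a_\fp$ by a matrix of order $\nu$ changes $D^p$ by a matrix of order at least $\nu-O(p)$. Thus $\Psi$ is well defined. An invertible matrix over $\cK$ and its inverse have representatives with poles of bounded order, so $\Psi$ is compatible with changes of basis. The other compatibilities hold for each $\fp$ in adapted bases. This proves (a).

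By Chevalley's theorem, $\fg$ is the stabilizer of a line $\ell$ in a tensor construction. Then $\ell\otimes\cK$ is a differential submodule, so $\Psi$ stabilizes $\ell\otimes\bB$. This is a $k$-linear condition, so $\Psi\in\fg\otimes\bB$. Every representation of $G$ is a subquotient of a tensor construction, and (b) follows from (a).

For (c), the commutator $\varepsilon_\fp=[\delta-b_\fp,D]$ is a negligible family of matrices. Therefore so is $[\delta-b_\fp,D^p]=\sum_iD^i\varepsilon_\fp D^{p-1-i}$.
\end{proof}

In particular, an algebraic flat bundle has a $p$-curvature along any arc.

\section{D\'evissage and preparation}\label{SecPreparation}

\subsection{Setup}
We may assume $\dim\sZ>0$. We replace $S$ by a finite \'etale cover on which $\V_\Z/3\V_\Z$ is constant, and $\sZ$ by a component of its preimage. The monodromy group is then neat, so all its subgroups have connected Zariski closure.

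Let $(\cV,\nabla)$ be the algebraic flat bundle with regular singularities attached to $\V$ \cite{Del70}. Its Hodge filtration is algebraic by admissibility. Let $V$ be the rational vector space whose mixed Hodge structures are classified by $\cM$.

Put $s=p_S(z)$. It suffices to treat one irreducible branch of $\sZ$ at $z$. This branch lies on the graph of one local lift of $[\Phi]$. So there are a flat trivialization $\tau\colon\V_\Q\to V$ near $s$ and an irreducible germ $Z_0\subseteq S$ at $s$ such that the branch is
\[
\{(s',\tau(\cF^\bullet_{s'})):s'\in Z_0\}.
\]
The germ $Z_0$ is Zariski dense in $X$.

Let $N\subseteq\GL(V)$ be the algebraic monodromy group of $X^\sm$, transported by $\tau$ at any point of $Z_0\cap X^\sm$, and let $\fn=\Lie N_\C$. The quotient of $N$ by its unipotent radical $N_u$ is the monodromy group of $\Gr^W\V$, and it is semisimple \cite[4.2.9]{Del71}. By \cite[Thm.~7.2, Rmk.~7.3 and App.~A]{GK}, the domain $p_\cM(\sZ)^\ws$ is the orbit $N(\R)^+N_u(\C)x$ of any point $x$ in the image of the branch, and it is open in $N(\C)x$. Thus
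\begin{equation}\label{EqOrbit}
\dim p_\cM(\sZ)^\ws=\dim N(\C)x .
\end{equation}

\begin{lemma}\label{LemmaHiggs}
Let $\bH$ be a polarizable variation of rational Hodge structures on a smooth irreducible variety. Assume that it has a lattice and infinite monodromy. Then its period map is not constant on any Zariski dense irreducible analytic germ. Equivalently, its Higgs field $\gr_F\nabla$ does not vanish on such a germ.
\end{lemma}

\begin{proof}
The fibers of the period map are algebraic \cite{BKT}. If it were constant on the germ, it would be constant. The monodromy would then preserve a lattice and a positive definite form, and so be finite.
\end{proof}

In particular $N$ is unipotent in case (i) of Theorem~\ref{ThmMain}.

\subsection{The frame bundle}
Let $Q\to S$ be the variety of isomorphisms $q\colon\cV_{s'}\to V_\C$. We view $\tau$ as a holomorphic section of $Q$ near $s$, and put $Z=\tau(Z_0)$. This is the graph over $Z_0$ of the full period matrix. The form
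\[
\varpi=(\nabla q)\,q^{-1}
\]
is an algebraic $1$-form on $Q$ with values in $\End(V_\C)$. Writing $q=g\tau$ near $s$, we have $\varpi=dg\cdot g^{-1}$. So $d\varpi=\varpi\wedge\varpi$, the form $\varpi$ vanishes on $Z$, and $\nabla=d-\varpi$ in the frame $q$.

The $N(\C)$-orbits of the analytic continuations of $\tau$ along $X^\sm$ form an $N_\C$-torsor $P\subseteq Q|_{X^\sm}$. It is algebraic because $\nabla$ has regular singularities; see also \cite[\S2]{BT2}. On $P$ the form $\varpi$ takes values in $\fn$.

\begin{thm}\label{ThmFrames}
Under the hypotheses of Theorem~\ref{ThmMain}, $\ \dim Z^\ari-\dim Z\ge\dim N$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{ThmMain} and Corollary~\ref{CorExtra}, assuming Theorem~\ref{ThmFrames}]
The algebraic map $\pi\colon q\mapsto(s',q(\cF^\bullet_{s'}))$ sends $Q$ to the product of $S$ with a flag variety, and it sends $Z$ onto our branch of $\sZ$. By \eqref{EqOrbit}, the fiber of $\pi|_P$ through a point of $Z\cap P$ has dimension $\dim N-\dim p_\cM(\sZ)^\ws$. Lemma~\ref{LemmaComparison} gives
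\[
\dim Z^\ari-\dim\pi(Z)^\ari\le\dim Z^\Zar-\dim\pi(Z)^\Zar\le\dim N-\dim p_\cM(\sZ)^\ws ,
\]
and \eqref{EqMain} follows. For the corollary, apply Lemma~\ref{LemmaComparison} once more, to $\pi(Z)$ and $\varphi$.
\end{proof}

\subsection{The Lie algebra of the arithmetic closure}
From now on $A$, $K$ and $\Omega_K$ are attached to the germ $Z\subseteq Q$ as in \S\ref{SubsecClosures}. Note that $\C(X)\subseteq K$. The dual $\Theta$ of $\Omega_K$ consists of the derivations of $K$ induced by vector fields $\sum a_i\,\partial/\partial y_i$ which preserve the ideal $I$ after localization at $I$. It is closed under brackets. The following argument is that of \cite{BCFN} for Zariski closures.

\begin{prop}\label{PropLie}
There is a Lie subalgebra $\fh\subseteq\fn$ with $\varpi(\Theta)=\fh\otimes_\C K$. It satisfies
\[
\dim Z^\ari-\dim Z\ge\dim\fh .
\]
\end{prop}

\begin{proof}
For $\xi,\eta\in\Theta$, the equation $d\varpi=\varpi\wedge\varpi$ reads
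\begin{equation}\label{EqCartan}
\xi(\varpi(\eta))-\eta(\varpi(\xi))-\varpi([\xi,\eta])=[\varpi(\xi),\varpi(\eta)].
\end{equation}
So the $K$-subspace $\varpi(\Theta)$ is stable under every $\xi\in\ker\varpi$. Each entry $f$ of its reduced echelon basis is therefore killed by $\ker\varpi$. This means that $df$ is a $K$-linear combination of the entries of $\varpi$. These vanish on $Z$, so $df=0$ in $\Omega_{\widehat K}$, and $f\in\C$.

Hence $\varpi(\Theta)=\fh\otimes K$ for a complex subspace $\fh$. By \eqref{EqCartan} it is a Lie algebra. It lies in $\fn$ because $\Spec K\to Q$ factors through $P$. The entries of $\varpi$ span a subspace of $\Omega_K$ of dimension $\dim\fh$, and this subspace dies under the surjection $\Omega_K\otimes\widehat K\to\Omega_{\widehat K}$. The inequality follows from Lemma~\ref{LemmaJacobian}.
\end{proof}

It remains to prove that $\fh=\fn$.

\section{Bigness of the Lie algebra}\label{SecBigness}

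The following result holds for every admissible variation and every point $z$.

\begin{prop}\label{PropAbelian}
$\fh+[\fn,\fn]=\fn$.
\end{prop}

\subsection{The Cartier operator}
Let $\cC$ be the Cartier operator on closed $1$-forms over an algebraic closure of $\kappa(\fp)$. It is $p^{-1}$-linear, commutes with pull-backs and kills exact forms. It preserves regular forms and logarithmic forms, and it takes $p$-th roots of residues. In one variable,
\begin{equation}\label{EqCartier}
\cC\Bigl(\sum a_nt^n\frac{dt}t\Bigr)=\sum a_{np}^{1/p}\,t^n\frac{dt}t .
\end{equation}
So $\cC$ sends a negligible family of forms to a family whose order tends to infinity.

\begin{thm}[Bost, Chudnovsky, Andr\'e]\label{ThmCited}
Let $k\subseteq\C$ be finitely generated.
\begin{enumerate}
\item[(a)] Let $B$ be an abelian variety over $k$, and $\fb\subseteq\Lie B$ a subspace whose reduction is closed under $p$-th powers for almost all $\fp$. Then $\fb$ is the Lie algebra of an abelian subvariety.
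\item[(b)] Let $\omega$ be a closed regular $1$-form on a smooth $k$-variety. If $\cC\omega=\omega$ modulo almost all $\fp$, then a non-zero integer multiple of $\omega$ has the form $df/f$. If $\cC\omega=0$ modulo almost all $\fp$, then $\omega$ is exact.
\end{enumerate}
\end{thm}

Part (b) is Grothendieck's conjecture for connections of rank one and for unipotent connections of rank two; see \cite{CC} and \cite[\S\S4.3 and 7.1]{Andre04}. Part (a) is \cite[Thm.~2.3]{Bost} when $k$ is a number field. We deduce the general case in Appendix~\ref{Appendix}.

\subsection{Proof of Proposition~\ref{PropAbelian}}
Suppose that a non-zero linear form $\lambda$ on $\fn$ kills $\fh+[\fn,\fn]$. The abelianization of $N$ is a vector group, so $\lambda=d\chi$ for a homomorphism $\chi\colon N_\C\to\mathbb G_a$.

Let $U\subseteq X^\sm$ be a dense affine open subset. Every $\mathbb G_a$-torsor on $U$ is trivial, so there is a regular function $u$ on $P|_U$ with $u(gq)=\chi(g)+u(q)$. Then
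\[
\lambda(\varpi)=du-\eta
\]
for a closed regular form $\eta$ on $U$. The periods of $\eta$ are the values of $\chi$ on the monodromy, so $\eta$ is not exact. On the other hand $\eta=du$ in $\Omega_K$, because $\lambda$ kills $\fh$.

Let $\overline U$ be a smooth projective compactification of $U$ with simple normal crossing boundary $D$. Put
\[
\Lambda=H^0(\overline U,\Omega^1(\log D)),\qquad J=\ker(\Lambda\to\Omega_K).
\]
The forms in $\Lambda$ are closed, and those in $J$ vanish on $Z_0$. By Lemma~\ref{LemmaArcs} and induction on the dimension, there are finitely many arcs $c_j$ in $Z^\ari$, generically over $U$, such that $J=\bigcap_j\ker c_j^*$ and $c_j^*\eta=d(c_j^*u)$. By properness they define arcs in $\overline U$.

Choose $n_0$ such that $J$ consists of the forms in $\Lambda$ whose pull-backs by the $c_j$ all have order at least $n_0$. For almost all $\fp$, the formation of $\Lambda$ and of this kernel commutes with reduction. Writing $J_\fp$ for the reduction of $J$ over $\overline{\kappa(\fp)}$, we obtain:
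\begin{equation}\label{EqDetect}
\text{a logarithmic form $\omega$ modulo $\fp$ lies in $J_\fp$ if $\ord c_{j,\fp}^*\omega\ge n_0$ for all $j$.}
\end{equation}
For $\omega\in J$ the families $(c_{j,\fp}^*\omega)_\fp$ are negligible. By \eqref{EqCartier} and \eqref{EqDetect}, the space $J_\fp$ is stable under $\cC$ for almost all $\fp$.

\medskip
\noindent\emph{Step 1: $J$ contains no non-zero regular form on $\overline U$.}
Let $B$ be the Albanese variety of $\overline U$, and $\fb\subseteq\Lie B$ the annihilator of $J\cap H^0(\overline U,\Omega^1)$. Invariant forms and vector fields on $B$ satisfy $\langle\cC\omega,\xi\rangle^p=\langle\omega,\xi^p\rangle$. So $\fb$ is closed under $p$-th powers for almost all $\fp$. By Theorem~\ref{ThmCited}(a), $\fb=\Lie B'$ for an abelian subvariety $B'$. The map $U\to B/B'$ is constant on $Z_0\cap U$, hence constant by Zariski density. Thus $B'=B$, as claimed.

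\medskip
\noindent\emph{Step 2: $J=0$.}
By Step 1, taking residues along the components of $D$ is injective on $J$, hence on $J_\fp$ for almost all $\fp$. The subspace $\res(J_\fp)$ is stable under taking $p$-th roots of coordinates. So each entry $a$ of the reduced echelon basis of $\res(J)$ satisfies $a^p\equiv a$ modulo almost all $\fp$. A transcendental number stays transcendental modulo almost all $\fp$, so $a$ is algebraic. Then $a\in\Q$ by Chebotarev's theorem.

If $J\ne0$, we can therefore find $\omega\ne0$ in $J$ with integer residues. The form $\cC\omega-\omega$ lies in $J_\fp$ and has no residues, so it vanishes. By Theorem~\ref{ThmCited}(b), a multiple of $\omega$ is $df/f$. The function $f$ is constant on $Z_0$, hence constant. This contradicts $\omega\neq0$.

\medskip
\noindent\emph{Step 3: conclusion.}
On each member of a finite affine cover of $\overline U$, the form $\eta$ is the sum of a closed logarithmic form and an exact form, because the logarithmic complex computes the cohomology of the complement of $D$. So $\cC\eta$ is a global logarithmic form modulo almost all $\fp$. The families $c_{j,\fp}^*\eta-d(c_j^*u)_\fp$ are negligible. By \eqref{EqCartier} and \eqref{EqDetect} we get $\cC\eta\in J_\fp=0$ for almost all $\fp$. Now $\eta$ is exact by Theorem~\ref{ThmCited}(b), a contradiction. \qed

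\section{Normality of the $p$-curvature}\label{SecNormality}

Fix a finitely generated field $k_0$ over which $S$ and $(\cV,\nabla)$ are defined. Let $T\subseteq S$ be the smallest subvariety defined over $\overline k_0$ that contains $s$. Then $s$ is a smooth point of $T$. Let $N_T\subseteq\GL(V)$ be the algebraic monodromy group of $T^\sm$ at $s$, transported by $\tau$.

\begin{defn}\label{DefnGeneric}
The point $z$ is \emph{generic} if $s\in X^\sm$ and $N\subseteq N_T$.
\end{defn}

A very general point of $\sZ$ is generic. Indeed, there are only countably many subvarieties defined over $\overline k_0$, and each one that does not contain $X$ cuts out a proper analytic subset of $\sZ$. Outside these subsets we have $X\subseteq T$, and so $N\subseteq N_T$.

Call an arc $c$ in $Z^\ari$ \emph{adapted} if $c^*\varpi=a(t)\,dt$ with $a\in\fh\otimes\cA_1$. The arcs of Lemma~\ref{LemmaArcs} can be chosen adapted. An adapted arc consists of an arc in $X$, which we also call $c$, and a frame $q(t)$ of $c^*\cV$ in which the connection is $\partial_t-a$. Let $\Psi_c\in\fn\otimes\bB$ be its $p$-curvature.

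\begin{prop}\label{PropNormal}
Assume that $z$ is generic and that $\fh\ne\fn$. Then there is a surjection $\rho\colon\fn\to\fl$ onto a non-abelian simple Lie algebra such that $\rho(\Psi_c)=0$ for every adapted arc $c$.
\end{prop}

\begin{proof}
Let $\tilde\fh\subseteq\fn$ be the smallest algebraic Lie algebra containing $\fh$. By a theorem of Chevalley, $[\tilde\fh,\tilde\fh]=[\fh,\fh]$. So $\tilde\fh=\fn$ would give $[\fn,\fn]\subseteq\fh$, and then $\fh=\fn$ by Proposition~\ref{PropAbelian}. Thus $\tilde\fh\neq\fn$.

Let $\fa$ be the largest ideal of $\fn$ contained in $\tilde\fh$. It is defined by linear conditions, so its formation commutes with field extensions. If $\fn/\fa$ were solvable, it would be a quotient of $\Lie N_{u,\C}$, hence nilpotent. Its proper subalgebra $\tilde\fh/\fa$ could then not surject onto the abelianization, contrary to Proposition~\ref{PropAbelian}. So $\fn/\fa$ has a non-abelian simple quotient $\fl$. It suffices to prove
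\begin{equation}\label{EqIdeal}
\Psi_c\in\fa\otimes\bB .
\end{equation}

Take $k\supseteq k_0$. Let $E\subseteq\End(V)\otimes\cK$ be the smallest $\cK$-subspace with $\Psi_c\in E\otimes_\cK\bB$. By Lemma~\ref{LemmaPCurvature}(b), $E\subseteq\tilde\fh\otimes\cK$.

We view $c$ as a morphism of $k_0$-schemes from $\Spec(\cA_1\cap k[[t]])$ to the model of $S$ over $k_0$. A $k_0$-linear derivation $\delta$ of $k$ acts on this ring and commutes with $\partial_t$. So it gives an operator $\nabla_\delta$ on $c^*\cV$, which commutes with $\nabla_{\partial_t}$ by flatness. Lemma~\ref{LemmaPCurvature}(c) says that $\nabla_\delta\Psi_c=0$. If a $\cK$-linear form $\lambda$ kills $\Psi_c$, then
\[
(\nabla_\delta\lambda)(\Psi_c)=\delta(\lambda(\Psi_c))-\lambda(\nabla_\delta\Psi_c)=0 .
\]
Hence $E$ is stable under every $\nabla_\delta$.

The rest of the proof takes place in characteristic zero. Let $g\in\GL(V\otimes k[[t]])$ be the solution of $g'=ag$ with $g(0)=1$. It normalizes $\tilde\fh\otimes k((t))$ and $\fa\otimes k((t))$, since both are stable under $\ad a$. In the frame $g^{-1}q$ the operator $\nabla_{\partial_t}$ becomes $\partial_t$, so the matrix of $\nabla_\delta$ does not depend on $t$. Thus the subspace
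\[
E'=g^{-1}\bigl(E\otimes_\cK k((t))\bigr)g\ \subseteq\ \tilde\fh\otimes k((t))
\]
is stable under the operators $\nabla_\delta$ of the fiber $\End(\cV_s)$ over the $k$-point $s$, acting on coefficients. Put $E_0'=E'\cap(\End(V)\otimes k[[t]])$. For each $n$, the image of $E_0'$ modulo $t^n$ is a $k$-subspace $E'_n$ of $\End(\cV_s)^{\oplus n}$ which is stable under all $\nabla_\delta$.

Let $k_1$ be the algebraic closure of $k_0$ in $k$, and let $T'$ be a smooth $k_1$-variety with function field $k$. After shrinking $T'$, the point $s$ extends to a morphism $T'\to S$, and $E_n'$ extends to a flat subbundle of the pull-back of $\End(\cV)^{\oplus n}$. The inclusion $k\subseteq\C$ defines a point of $T'_\C$ over $s$, at which this subbundle has fiber $E_n'\otimes_k\C$. The variety $T'_\C$ is irreducible and dominates $T$, so its algebraic monodromy group is $N_T$. Therefore $E_n'\otimes_k\C$ is stable under $N_T$, and hence under $\ad\fn$.

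As this holds for all $n$, the space $E'$ is an ideal of $\fn\otimes k((t))$ contained in $\tilde\fh\otimes k((t))$. So $E'\subseteq\fa\otimes k((t))$. Conjugating back by $g$ gives $E\subseteq\fa\otimes\cK$, which is \eqref{EqIdeal}.
\end{proof}

\section{Non-vanishing of the $p$-curvature}\label{SecNonvanishing}

\subsection{Geometric variations}
Let $f\colon Y\to X'$ be a smooth projective family over a smooth connected variety. By a \emph{geometric variation} we mean a tensor product $\bH$ of variations $R^nf_*\Q$, up to Tate twist. It is a K\"unneth summand of the cohomology of a fiber power of $f$. By Poincar\'e duality, $\bH\otimes\bH^\vee$ is again geometric. Let $\cH$ be the associated flat bundle.

By \cite[1.13]{Del87} there is a decomposition of complex variations of Hodge structures
\[
\bH_\C=\bigoplus_i\bE_i\otimes M_i ,
\]
where the $\bE_i$ are pairwise non-isomorphic irreducible local systems and the $M_i$ are constant. The Hodge filtration of each $\bE_i$ is unique up to a shift. Let $\mathcal Z$ be the center of the algebra of flat endomorphisms of $\bH$. It is a product of number fields and consists of classes of type $(0,0)$ \cite[4.2.8]{Del71}. The projectors $e_i$ onto the $\bE_i\otimes M_i$ are the primitive idempotents of $\mathcal Z\otimes\overline\Q$. The Galois group of $\overline\Q/\Q$ permutes them, and accordingly we speak of \emph{conjugates} of $\bE_i$.

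Fix an arc $c$ in $X'$. Let $\theta$ and $\Psi$ be the Higgs field and the $p$-curvature of $\cH$ along $c$, evaluated on $\partial_t$. Let $\theta_i$ and $\Psi_i$ be those of $\bE_i$.

\begin{prop}\label{PropKatz}
\begin{enumerate}
\item[(a)] Assume that $\mathcal Z$ acts by algebraic correspondences over $X'$. If $\theta_i\ne0$, then $\Psi_j\ne0$ for every conjugate $\bE_j$ of $\bE_i$.
\item[(b)] If $\theta_i\ne0$ for every non-trivial $\bE_i$, then $\Psi_i\ne0$ for every non-trivial $\bE_i$.
\end{enumerate}
\end{prop}

The use of Chebotarev's theorem in (a) follows Katz \cite{Katz72}. The use of the fixed part in (b) is inspired by Andr\'e \cite{Andre04}.

\subsection{Katz's formula}
We recall \cite[Prop.~2.3.2 and Thm.~3.2]{Katz72}. For almost all $\fp$, the reduction of $\cH$ carries two filtrations by subbundles, the Hodge filtration $F$ and the conjugate filtration $C$. The inverse Cartier operator gives an isomorphism
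\[
\gamma\colon\Fr^*\gr_F\cH\xrightarrow{\ \sim\ }\gr^C\cH ,
\]
where $\Fr$ is the absolute Frobenius. These structures are compatible with pull-backs, K\"unneth decompositions and Poincar\'e duality. The $p$-curvature shifts $C$ by one step. The induced map on $\gr^C\cH$ corresponds under $\gamma$ to the Frobenius pull-back of the Higgs field, up to a sign on each graded piece. These signs do not affect orders of vanishing, and we omit them.

Let $\theta_\fp$ and $\Psi_\fp$ be the Higgs field and the $p$-curvature of $c_\fp^*\cH$. They represent $\theta$ and $\Psi$, and over $\kappa(\fp)[[t]]$ we have
\begin{equation}\label{EqKatz}
\gr^C\Psi_\fp=\gamma\circ\Fr^*\theta_\fp\circ\gamma^{-1}.
\end{equation}
Note that $\Fr^*$ multiplies orders by $p$, and that passing to $\gr^C$ does not decrease orders.

\begin{proof}[Proof of Proposition~\ref{PropKatz}(a)]
An algebraic correspondence $\zeta$ of degree zero preserves $F$ and $C$, and
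\[
\gr^C\zeta=\gamma\circ\Fr^*\gr_F\zeta\circ\gamma^{-1}
\]
for almost all $\fp$. For endomorphisms of an abelian scheme this is the functoriality of $\gamma$. In general, rational cycle classes are polynomials in Chern classes. The splitting principle then reduces the claim to first Chern classes, and so to the identity $\cC(du/u)=du/u$.

Write $e_i=\sum\lambda_m\zeta_m$, with $\zeta_m\in\mathcal Z$ and with the $\lambda_m$ in a Galois number field $k'\subseteq k$. Choose $\sigma\in\mathrm{Gal}(k'/\Q)$ with $e_j=\sum\sigma(\lambda_m)\zeta_m$. By Chebotarev's theorem, infinitely many $\fp$ lie over a prime of $k'$ with Frobenius element $\sigma$. For these $\fp$ we have $\lambda_m^p\equiv\sigma(\lambda_m)$, so \eqref{EqKatz} gives
\[
\gr^C(\Psi_\fp e_j)=\gamma\circ\Fr^*(\theta_\fp\gr_Fe_i)\circ\gamma^{-1}.
\]
Since $\theta_i\neq0$, the order of $\theta_\fp\gr_Fe_i$ is bounded. So $\Psi_\fp e_j$ has order $O(p)$ for infinitely many $\fp$, and it is not negligible.
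\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropKatz}(b)]
Let $\mathcal E=\bigoplus_i\End(M_i)$ be the algebra of flat endomorphisms of $\cH$. By the theorem of the fixed part \cite[4.1.1]{Del71}, the subbundle $\mathcal E\otimes\cO$ of $\End(\cH)$ is the image of a map
\[
r\colon H^m_{\mathrm{dR}}(\overline Y)\otimes\cO\longrightarrow\End(\cH).
\]
Here $\overline Y$ is a smooth projective compactification of a fiber power of $Y$, the map $r$ is restriction followed by a K\"unneth projection, and we omit a Tate twist.

As $r$ is a morphism of variations of Hodge structures, $r$ and $\gr_Fr$ have the same constant rank. This persists modulo almost all $\fp$. By functoriality of $\gamma$, the map $\gr^Cr$ also has this rank, so $r$ is strict for $C$. Hence $F$ and $C$ induce filtrations of the $\kappa(\fp)$-vector space $\mathcal E_\fp$, and $\gamma$ restricts to an isomorphism $\Fr^*\gr_F\mathcal E_\fp\to\gr^C\mathcal E_\fp$.

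Consider the linear map
\[
\mu\colon\gr_F\mathcal E\otimes k[[t]]\longrightarrow\End(\gr_Fc^*\cH),\qquad e\longmapsto e\circ\theta .
\]
We have $\gr_F\mathcal E=\bigoplus\End(\gr_FM_i)$ and $\theta=\bigoplus\theta_i\otimes1$. So $\mu$ has rank $\dim\mathcal E-d_0$, where $d_0$ is the square of the multiplicity of the trivial local system in $\bH_\C$. A non-zero minor of this size reduces to a minor of $\mu_\fp$ of bounded order. Thus $\Fr^*\mu_\fp$ has a minor of size $\dim\mathcal E-d_0$ and of order $O(p)$.

Let $\mathcal J=\bigoplus_{\Psi_i=0}\End(M_i)$. There are numbers $\nu_\fp$ with $\nu_\fp/p\to\infty$ such that $\ord(e\Psi_\fp)\ge\nu_\fp$ for all $e\in\mathcal J_\fp$. The same bound holds for $e\circ\gr^C\Psi_\fp$ with $e\in\gr^C\mathcal J_\fp$. By \eqref{EqKatz}, the map $\Fr^*\mu_\fp$ is divisible by $t^{\nu_\fp}$ on the subspace $\gamma^{-1}(\gr^C\mathcal J_\fp)$ of $\Fr^*\gr_F\mathcal E_\fp$. This subspace has dimension $\dim\mathcal J$. So every minor of $\Fr^*\mu_\fp$ of size greater than $\dim\mathcal E-\dim\mathcal J$ has order at least $\nu_\fp$.

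Comparing the last two paragraphs gives $\dim\mathcal J\le d_0$. The trivial local system has zero $p$-curvature and already contributes $d_0$ to $\dim\mathcal J$. So no other $\Psi_i$ vanishes.
\end{proof}

\section{End of the proof}

\subsection{Proof of Theorem~\ref{ThmFrames}}
By Proposition~\ref{PropLie} we must show that $\fh=\fn$. In case (i) the Lie algebra $\fn$ is nilpotent, and this follows from Proposition~\ref{PropAbelian}.

In the other cases we first attach the following data to each of the finitely many non-abelian simple quotients $\fl$ of $\fn$:
\begin{itemize}
\item a connected variety $X'$, \'etale over $X^\sm$;
\item a geometric variation $\bH$ on $X'$ with connected algebraic monodromy group;
\item a non-trivial irreducible summand $\bE$ of $\bH_\C$, such that the local system $\End(\bE)$ comes from a representation of $N_\C$ on which $\fn$ acts through $\fl$.
\end{itemize}
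In both cases, $N/N_u$ is a quotient of the connected monodromy group over $X^\sm$ of the given family $f$.

\medskip
\noindent\emph{Case} (iii).
The local system defined by the adjoint action on $\fl$ is a summand of $\End(R^nf_*\C)$. We take it for $\bE$, and put $\bH=\End(R^nf_*\Q)$ on a suitable finite \'etale cover $X'$ of $X^\sm$. If we assume the Hodge conjecture, then $\mathcal Z$ acts by correspondences on the geometric generic fiber. In that case we choose $X'$ so that these correspondences are defined over $X'$.

\medskip
\noindent\emph{Case} (ii).
Let $L$ be the $\Q$-simple adjoint quotient of $N$ such that $\fl$ is a factor of $\Lie L_\C$. By \cite[\S5, Thm.~1]{Andre92}, $L$ is a factor of the adjoint generic Mumford--Tate group of the abelian scheme over $X$. The group $L(\R)$ is not compact, since it contains an infinite discrete subgroup. So $L$ belongs to an adjoint Shimura datum of abelian type.

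Deligne \cite[2.3.7--2.3.10]{Del79} constructs a datum of Hodge type with this adjoint datum, whose complexified symplectic representation is a sum of fundamental representations of the derived group. In particular, only one simple factor of $\Lie L_\C$ acts on each irreducible constituent. On a finite \'etale cover $X'$ of $X^\sm$, the period map for $L$ lifts to a Shimura variety of neat level for this datum, and the lift is algebraic by Borel's theorem. Let $\bH$ be the first cohomology of the pull-back of the universal abelian scheme, and let $\bE$ be a constituent on which $\fl$ acts. The elements of $\mathcal Z$ have type $(0,0)$, so they are rational multiples of endomorphisms of this abelian scheme.

\medskip
Since $z$ is very general, we may assume that it is generic and that $s$ lies in the image of each $X'$. Suppose that $\fh\ne\fn$. Let $\fl$ be given by Proposition~\ref{PropNormal}, and take the corresponding $X'$, $\bH$ and $\bE$. Choose a point of $X'$ over $s$. The germ $Z_0$ lifts to a Zariski dense germ of $X'$ at this point. Since $A$ is Henselian, the morphism $\Spec A\to X$ lifts as well, and with it every arc.

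Let $c$ be an adapted arc. By \cite{Del70}, the flat bundle of $\End(\bE)$ is algebraically isomorphic to the bundle associated with $P$ and a representation on which $\fn$ acts through $\fl$. Its $p$-curvature along $c$ is zero, by Lemma~\ref{LemmaPCurvature}(b) and Proposition~\ref{PropNormal}. So the $p$-curvature of $\bE$ is a scalar. The local system $\det\bE$ is trivial, because the monodromy group of $\bH$ is connected and semisimple. Since $\bB$ is a $\Q$-algebra, the scalar is zero. Thus
\begin{equation}\label{EqVanishing}
\text{$\bE$ has zero $p$-curvature along every adapted arc.}
\end{equation}

Suppose first that $\mathcal Z$ acts by algebraic correspondences. This covers case (ii), and case (iii) under the Hodge conjecture. The isotypic components of the conjugates of $\bE$ add up to a rational subvariation of $\bH$ with infinite monodromy. By Lemma~\ref{LemmaHiggs}, the Higgs field of some conjugate does not vanish on $Z_0$. One of its matrix entries is then non-zero in $\Omega_K$. By Lemma~\ref{LemmaArcs} it is non-zero along some adapted arc. Now Proposition~\ref{PropKatz}(a) contradicts \eqref{EqVanishing}.

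Suppose finally that the monodromy factors are absolutely simple. Let $\bE_i$ be any non-trivial summand of $\bH_\C$. Some simple factor $\fl'$ of the monodromy Lie algebra of $\bH$ acts non-trivially on $\bE_i$, so the irreducible local system $\fl'$ is a summand of $\End(\bE_i)$. By assumption $\fl'$ is defined over $\Q$. It is normalized by the generic Mumford--Tate group \cite{Andre92}, so it is a rational subvariation of $\End(\bH)$, and it has infinite monodromy. By Lemma~\ref{LemmaHiggs} its Higgs field does not vanish on $Z_0$. As the Hodge filtration on $\fl'$ is unique up to a shift, the Higgs field of $\bE_i$ does not vanish on $Z_0$ either. Lemma~\ref{LemmaArcs} gives an adapted arc with $\theta_i\ne0$ for all non-trivial $\bE_i$. Now Proposition~\ref{PropKatz}(b) contradicts \eqref{EqVanishing}.

Hence $\fh=\fn$. This proves Theorem~\ref{ThmFrames}, and with it Theorem~\ref{ThmMain}. \qed

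\subsection{Remarks on the hypotheses}

\begin{rmk}\label{RmkExplicit}
In the unconditional cases (ii) and (iii), the map $X'\to X^\sm$ is surjective. So \eqref{EqMain} holds at every point that is generic in the sense of Definition~\ref{DefnGeneric}. For instance, suppose that $X=S$ and that $S$ and $(\cV,\nabla)$ are defined over $\overline\Q$. Then $s$ may be any non-algebraic point of any curve over $\overline\Q$ with the same algebraic monodromy group as $S$.
\end{rmk}

\begin{rmk}\label{RmkSharp}
Fix $m\ge1$, and consider the Kummer variation of the function $1-s^m$ on the complement in $\mathbb A^1$ of the $m$-th roots of unity. Let $\sZ$ be the graph of its period map. Near $s=0$ it has the equation
\[
2\pi i\,x+\sum_{n\ge1}\frac{s^{mn}}n=0,
\]
whose coefficients are $p$-integral in all degrees less than $mp$. If such series were allowed, the left hand side of \eqref{EqMain} would be $0$, while the right hand side is $1$. So no fixed value of $C$ suffices in Definition~\ref{DefnIntegral}, even in case (i). The example is modeled on the series $\exp(z^m)$ in \cite{LL}.
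\end{rmk}

\begin{rmk}\label{RmkGrothendieck}
Let $\V$ be a polarized integral variation of pure Hodge structures whose $p$-curvatures vanish for almost all $p$. In \'etale coordinates, $\nabla(\partial_i)^p$ is then divisible by $p$. So $\nabla(\partial)^\alpha/\alpha!$ is $p$-integral for $|\alpha|<p^2$, and the flat frames are $\omega(p)$-integral at every point. If $\sZ$ is a component of $\Delta$, then $\dim\sZ^\ari_z=\dim\sZ$. The inequality \eqref{EqMain} at a single point would make the period map constant and the monodromy finite. Thus the hypothesis of geometric origin cannot be removed from Theorem~\ref{ThmMain} without proving Grothendieck's conjecture for all such $\V$.
\end{rmk}

\appendix
\section{Bost's theorem over finitely generated fields}\label{Appendix}

Bost \cite[Thm.~2.3]{Bost} proved that if $G$ is an algebraic group over a number field, then a Lie subalgebra of $\Lie G$ whose reductions are almost all closed under $p$-th powers is the Lie algebra of an algebraic subgroup. We deduce Theorem~\ref{ThmCited}(a) from this. The statement is known to experts (compare \cite{Druel}), and we include a proof for completeness.

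\begin{proof}[Proof of Theorem~\ref{ThmCited}(a)]
Extend $B$ to an abelian scheme over $R$, and $\fb$ to a subbundle of $\Lie B$. The rings $R/pR$ are reduced. So for almost all $p$, the subbundle $\fb$ is closed under $p$-th powers over $R/pR$, and it remains so after any base change.

Choose a maximal ideal $\mathfrak m$ of $R\otimes\Q$. Its residue field $k'$ is a number field, and an embedding $k'\subseteq\C$ defines a complex point $o$ of $\Spec R$. The ring $R_n=(R\otimes\Q)/\mathfrak m^n$ is a finite $k'$-algebra. Let $G_n$ be the Weil restriction of $B\otimes R_n$ to $k'$. It is an extension of the abelian variety $G_1$ by a vector group. Its Lie algebra is $\Lie B\otimes R_n$, and this identification respects $p$-th powers modulo almost all primes. By Bost's theorem, $\fb\otimes R_n=\Lie G_n'$ for a connected algebraic subgroup $G_n'\subseteq G_n$.

The map $G_n'\to G_1'$ is surjective and its kernel is a vector group. So it identifies the period lattices of the two groups. A period $\ell$ of $G_1'(\C)$ extends to a holomorphic section of $\Lie B$ near $o$, with values in the period lattices of the fibers. The corresponding period of $G_n(\C)$ is the Taylor expansion of $\ell$ modulo $\mathfrak m^n$. Hence $\ell$ lies in $\fb$ to all orders at $o$, and therefore on a neighborhood of $o$.

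At each point of this neighborhood, the fiber of $\fb$ contains a group of periods of rank $2\dim\fb$. So it is the Lie algebra of an abelian subvariety. Some of these points correspond to embeddings $k\to\C$, and the assertion follows.
\end{proof}

\end{document}
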